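# Sharp boundaries of amplitude death in arbitrary networks of delay-coupled delay oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling can bring a network of oscillators to rest, an effect known as amplitude death. For delay oscillators on degree homogeneous networks, it is known to persist at large coupling strength $k$, in a channel of coupling delays between order $1/k$ and order $k^{-1/2}$. Here we treat this limit rigorously for every strongly connected network, with arbitrary weights and link-dependent delays. For equal or commensurate delays we obtain the stability diagram at all delays, with sharp constants, from three network quantities. We then show that the exponent $-1/2$ is a special case. If the cycles of the network carry $r$ rationally independent delays, the channel typically extends to delays $k^{r/2-1+o(1)}$. On networks with at least three independent cycles, strong coupling therefore causes amplitude death for almost every choice of link delays. For Mackey-Glass and Nicholson oscillators we prove that the steady state then attracts all positive solutions.

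## Introduction

Oscillators that would never settle on their own can reach a steady state once they are coupled. This amplitude death occurs in chemical, electronic and optical systems [1]. It can be caused by a mismatch of frequencies [2] or, among identical units, by a delay in the coupling [3].

On a network, the central question is how the region of amplitude death depends on the topology. For degree homogeneous networks (DHONs) the linearized problem separates along the eigenvectors of the adjacency matrix, which has led to master stability descriptions [4] and to results at large coupling gain [5]. For degree heterogeneous networks (DHENs) this separation fails, because the delay acts on the adjacency matrix but not on the degree matrix. A recent extension of the master stability function is exact when these two matrices can be triangularized together, and approximate otherwise [6].

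Unequal delays add a further difficulty. Distributed delays enlarge the region of amplitude death [7], and simulations show that random link delays stabilize networks of maps [8]. Only the total delays around cycles affect the dynamics [9], a fact that has been used to simplify the analysis of amplitude death on directed graphs [10].

A useful test case is offered by delay oscillators, such as the Mackey-Glass, Nicholson and Ikeda equations [11]. Amplitude death was studied for pairs of them in Ref. [12], and Le, Konishi and Hara gave sufficient conditions that do not depend on the topology [13]. The closest work to ours is that of Höfener, Sethia and Gross [14]. For DHONs of degree $d$ with one common coupling delay, they found a channel of amplitude death at large coupling strength $k$. It begins at the delay $(\tau/\tau^*-1)/(dk)$, where $\tau$ is the internal delay and $\tau^*$ its critical value, and ends at a delay of order $k^{-1/2}$. Their simulations of small random networks suggested that the onset in DHENs depends only on the mean degree. In related work, Jeong, Lee and Shim [15] proved for contracting ordinary differential equations that link delays of order $1/k$ slow down the collective motion, by a factor that also appears below. A similar factor is known for phase oscillators [16].

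In the present paper we determine the strong coupling limit for all strongly connected networks and for coupling delays of any size. We first prove the mean degree law for the onset and compute its leading correction. For commensurate delays we then derive a stability criterion for the whole delay axis (Result 1). It gives the upper boundary of the channel, which does not depend on the mean degree alone, and the positions and widths of the channels that survive at finite delay (Result 2). For incommensurate delays we find that the upper boundary obeys a different scaling law, and usually diverges with $k$ (Result 3). Finally, we pass from local stability to global convergence (Result 4).

## Model

We consider $N\ge2$ nodes governed by

$$
\dot X_i=G\big(X_i(t-\tau)\big)-L(X_i)+\sum_jA_{ij}\Big[F\big(X_j(t-\delta\gamma_{ij})\big)-F(X_i)\Big]. \tag{1}
$$

The gain $G$, loss $L$ and coupling $F$ are continuously differentiable. The weights $A_{ij}\ge0$, with $A_{ii}=0$, define a strongly connected network with degrees $d_i=\sum_jA_{ij}$. The link from $j$ to $i$ has delay $\delta\gamma_{ij}$, where the *pattern* $\gamma_{ij}>0$ is fixed and $\delta\ge0$ sets the scale. The model of Ref. [14] is the case of unweighted networks with equal in- and out-degrees and $\gamma_{ij}=1$.

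Let $G(X^*)=L(X^*)$, and put $a=L'(X^*)$, $b=-G'(X^*)$ and $k=F'(X^*)$. In the notation of Ref. [14], $a=l'$ and $b=-g'$. The dynamic eigenvalues of the homogeneous steady state are the zeros of $\det\Delta(\lambda)$, where

$$
\Delta(\lambda)=(\lambda+a+be^{-\lambda\tau})I+kM(\lambda\delta\gamma),\qquad
M(\mathbf s)_{ij}=d_iI_{ij}-A_{ij}e^{-s_{ij}}. \tag{2}
$$

The state is stable if all eigenvalues have negative real part, and unstable if one has positive real part [17].

We assume $0\le a<b$ and use the following classical facts [17,18] about

$$
f(\eta,\theta)=\eta+a+be^{-\eta\theta}. \tag{3}
$$

Let $\omega^*=\sqrt{b^2-a^2}$ and $\tau^*=\arccos(-a/b)/\omega^*$. For $0\le\theta<\tau^*$ all zeros of $f$ have negative real part. At $\theta=\tau^*$ only the simple pair $\pm i\omega^*$ lies in the closed right half-plane, and it crosses the axis with positive speed. For $\theta>\tau^*$ there is a zero with positive real part. We take $\tau>\tau^*$, so that an isolated node is unstable.

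Let $w$ be the positive left null vector of $M(0)$, normalized by $\sum_iw_i=1$. The matrix $W_{ij}=w_iA_{ij}$ then has $i$th row sum and $i$th column sum both equal to $w_id_i$. We use the inner product $\langle u,v\rangle=\sum_iw_i\bar u_iv_i$ and its norm. Two quantities that will govern the dynamics are

$$
\bar d=\sum_{ij}W_{ij}\gamma_{ij},\qquad
\sigma=\sum_{ij}W_{ij}(\gamma_{ij}-h_i+h_j)^2, \tag{4}
$$

where $h$ is the solution of

$$
\sum_jA_{ij}(h_i-h_j)=\sum_jA_{ij}\gamma_{ij}-\bar d,\qquad \sum_iw_ih_i=0. \tag{5}
$$

We have $\sigma>0$, because the brackets in Eq. (4) have a positive sum around every directed cycle. In the setting of Ref. [14], $w_i=1/N$ and $\bar d$ is the mean degree.

To describe the cycles we use the time shifts of Ref. [9]. We choose a spanning tree, ignoring directions, and numbers $t_i$ such that

$$
\tilde\gamma_{ij}=\gamma_{ij}-t_i+t_j \tag{6}
$$

vanishes on the tree. The $\tilde\gamma_{ij}$ generate the additive group of all cycle delays. Let $r\ge1$ be its rank and $\ell_1>\dots>\ell_r>0$ a basis. If $r=1$ we call the delays *commensurate* and write $p=\ell_1$. For $\gamma_{ij}=1$, the number $p$ is the greatest common divisor of the lengths of the directed cycles. In a bidirectional network it is 2 if the network is bipartite and 1 otherwise.

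Throughout, $k$ is sufficiently large and $\varepsilon=k^{-1/2}$. The constants $C$, and those implied by $O(\cdot)$, may change from line to line and may depend on the network, the pattern and the node dynamics. Unless stated otherwise, they do not depend on $k$, $\delta$, $\lambda$ or the mode number $n$.

## Bifurcations of arbitrary networks

In this section we reduce Eq. (2) to scalar equations without diagonalizing the network.

By the Perron-Frobenius theorem, zero is a simple eigenvalue of $M(0)$, with right eigenvector $\mathbf 1$. For small $\mathbf s$ it continues to an analytic eigenvalue $\mu(\mathbf s)$ with left eigenvector $w+O(|\mathbf s|)$ [19], and

$$
\mu(\mathbf s)=\sum_{ij}W_{ij}s_{ij}+O(|\mathbf s|^2). \tag{7}
$$

Along the direction $\mathbf s=s\gamma$ we also need the second order. The first order of the eigenvalue equation is Eq. (5), with right eigenvector $\mathbf 1-sh+O(s^2)$. Multiplying the second order by $w^{\mathsf T}$ shows that the coefficient of $s^2$ is $-\sum W_{ij}(\gamma_{ij}h_j+\gamma_{ij}^2/2)$. Equation (5) gives $\sum W_{ij}\gamma_{ij}h_i=\frac12\sum W_{ij}(h_i-h_j)^2$, so this coefficient equals $-\sigma/2$. Thus

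$$
\mu(s\gamma)=\bar d\,s-\tfrac12\sigma s^2+O(|s|^3). \tag{8}
$$

We now show that only this eigenvalue matters. With the nonlinear problem in mind, we treat approximate eigenvectors as well as exact ones. We call $(\lambda,u)$ a *mode* if

$$
\operatorname{Re}\lambda\ge0,\qquad \|u\|=1,\qquad \|\Delta(\lambda)u\|\le a+b .
$$

Put $z_{ij}=e^{-\lambda\delta\gamma_{ij}}$, so that $|z_{ij}|\le1$, and abbreviate $M=M(\lambda\delta\gamma)$. Since the row and column sums of $W$ agree,

$$
2\operatorname{Re}\langle u,Mu\rangle=\sum_{ij}W_{ij}\Big(|u_i-z_{ij}u_j|^2+(1-|z_{ij}|^2)|u_j|^2\Big). \tag{9}
$$

For a mode, the real part of $\langle u,\Delta u\rangle$ gives $k\operatorname{Re}\langle u,Mu\rangle\le a+2b$. Each nonnegative term in Eq. (9) is therefore $O(\varepsilon^2)$. This has three consequences.

First, $|u_i|-|u_j|=O(\varepsilon)$ along every link. Hence $|u_i|=1+O(\varepsilon)$ at every node, and then $|z_{ij}|=1-O(\varepsilon^2)$.

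Second, $(Mu)_i=\sum_jA_{ij}(u_i-z_{ij}u_j)=O(\varepsilon)$. By Eq. (2) this bounds $|\lambda|$ by $O(k\varepsilon)$.

Third, let $x=\delta\operatorname{Im}\lambda$ and $\tilde u_i=e^{ixt_i}u_i$. Then $\tilde u_i-e^{-ix\tilde\gamma_{ij}}\tilde u_j=O(\varepsilon)$ on every link. The tree links show that $\tilde u=\mathbf 1+O(\varepsilon)$, up to a common phase. The other links then show that every $x\tilde\gamma_{ij}$ is within $O(\varepsilon)$ of a multiple of $2\pi$.

Every mode thus satisfies

$$
|\lambda|=O(1/\varepsilon),\qquad \delta\operatorname{Re}\lambda=O(\varepsilon^2),\qquad
\Gamma(x):=\max_j\operatorname{dist}(x\ell_j,2\pi\mathbb Z)=O(\varepsilon). \tag{10}
$$

Because $\Gamma(x)=\ell_1|x|$ for $|x|\le\pi/\ell_1$, there are two kinds of modes. *Slow* modes have $x=O(\varepsilon)$. *Fast* modes have $|x|>\pi/\ell_1$, and by the first bound in Eq. (10) they can exist only for $\delta\ge\varepsilon/C$.

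For a slow mode we put $n=0$ and $s=\lambda\delta$. For a fast mode with $r=1$, Eq. (10) provides an integer $n\ne0$ such that $s=\lambda\delta-2\pi in/p$ is small. In both cases $s=O(\varepsilon)$. Let $S=I$ in the first case and $S=\operatorname{diag}(e^{-2\pi int_i/p})$ in the second. Then $S$ is unitary, $S^{-1}MS=M(s\gamma)$, and $S^{-1}u=\mathbf 1+O(\varepsilon)$ up to a phase. Applying the left eigenvector of $M(s\gamma)$ to $S^{-1}\Delta u$ yields

$$
|\Phi_n(\lambda)|\le(1+C\varepsilon)\|\Delta(\lambda)u\|,\qquad
\Phi_n(\lambda):=\lambda+a+be^{-\lambda\tau}+k\mu(s\gamma). \tag{11}
$$

In particular, if such a mode is an exact eigenpair, then $\Phi_n(\lambda)=0$. Conversely, every zero of $\Phi_n$ with small $s$ is a dynamic eigenvalue.

Let us first treat the slow modes, for an arbitrary pattern. We put

$$
m=k\bar d\delta,\qquad \theta=\frac{\tau}{1+m},\qquad \eta=(1+m)\lambda,\qquad \chi=1-\frac\theta\tau .
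$$

Then $\Phi_0=f(\eta,\theta)+k[\mu(s\gamma)-\bar ds]$ with $s=\chi\eta/(k\bar d)$. For a slow mode, both $\Phi_0$ and $ks^2$ are bounded, so $\eta$ is bounded. For bounded $\eta$, Eq. (8) gives

$$
\Phi_0=f(\eta,\theta)-\frac{\sigma\chi^2\eta^2}{2k\bar d^2}+O(k^{-2}). \tag{12}
$$

The network therefore acts like one node whose internal delay is divided by $1+m$. This is the slowdown factor of Refs. [15,16].

The function $\Phi_0$ is analytic in $(\eta,\theta,1/k)$, including at $1/k=0$, and $\theta$ lies in the compact interval $[0,\tau]$. Outside a small fixed neighborhood of $\theta=\tau^*$, Hurwitz's theorem shows that $\Phi_0$ has the same stability as $f$. Inside it, only the continuation of the pair $\pm i\omega^*$ can lie in the closed right half-plane, and its real part increases strictly with $\theta$. Hence there is exactly one threshold $\theta_c(k)$.

To locate it we set $\eta=i\omega$. To first order in $1/k$, the correction in Eq. (12) then increases $a$ by $\sigma\chi^2\omega^{*2}/(2k\bar d^2)$. Since $\partial\tau^*/\partial a=(1+a\tau^*)/\omega^{*2}$, we find

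$$
\theta_c=\tau^*+\frac{\sigma(1-\tau^*/\tau)^2(1+a\tau^*)}{2k\bar d^2}+O(k^{-2}).
$$

The corresponding coupling delay is

$$
\delta_{\rm on}=\frac{m_0}{\bar d\,k}-\frac{\sigma m_0^2(1+a\tau^*)}{2\tau\bar d^{\,3}k^2}+O(k^{-3}),\qquad m_0=\frac{\tau}{\tau^*}-1. \tag{13}
$$

For $\delta<\delta_{\rm on}$ the steady state is unstable. For $\delta>\delta_{\rm on}$ there is no slow eigenvalue in the closed right half-plane. Fast modes require $\delta\ge\varepsilon/C\gg\delta_{\rm on}$, so $\delta_{\rm on}$ is the exact onset of amplitude death. Its leading term proves the mean degree law of Ref. [14] for every network.

## Amplitude death for commensurate delays

We now turn to the fast modes for $r=1$. We define

$$
T=\delta+\frac1{k\bar d},\qquad \omega_n=\frac{2\pi n}{pT},\qquad \eta=(1+m)(\lambda-i\omega_n). \tag{14}
$$

These definitions give the exact identity $\lambda+k\bar ds=\eta$, and so

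$$
\Phi_n=\eta+a+be^{-\lambda\tau}+k[\mu(s\gamma)-\bar ds].
$$

For a fast mode it follows, as before, that $\eta=O(1)$. Equation (10) then gives $\omega_n=O(1/\varepsilon)$.

Now take any complex $\eta=O(1)$ and any $n\neq0$ with $\omega_n=O(1/\varepsilon)$. Then $T\ge\varepsilon/C$, and therefore $1+m=k\bar dT\ge1/(C\varepsilon)$. Consequently $\lambda-i\omega_n=O(\varepsilon)$ and

$$
s=\frac{\eta-\lambda}{k\bar d}=-\frac{i\omega_n}{k\bar d}+O(\varepsilon^2).
$$

Inserting this into Eq. (8), we obtain

$$
\Phi_n=\eta+a+be^{-i\omega_n\tau}+\frac{\sigma\omega_n^2}{2k\bar d^2}+O(\varepsilon), \tag{15}
$$

uniformly in $n$ and $\delta$. The real parts of $\eta$ and $\lambda$ have the same sign, which suggests the stability margin

$$
H(k,\delta)=\min_{n\ge1}\left[a+b\cos(\omega_n\tau)+\frac{\sigma\omega_n^2}{2k\bar d^2}\right]. \tag{16}
$$

Indeed, every fast mode has $\operatorname{Re}\Phi_n\ge H-O(\varepsilon)$. If $H>C\varepsilon$ with $C$ large enough, no fast mode is an exact eigenpair.

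Conversely, suppose that the $n$th bracket in Eq. (16) is below $-C\varepsilon$. Then $\omega_n=O(1/\varepsilon)$. The explicit part of Eq. (15) vanishes at a point $\eta_0$ with $|\eta_0|\le2b$ and $\operatorname{Re}\eta_0>C\varepsilon$. For $C$ large enough, Rouché's theorem on the circle $|\eta-\eta_0|=C\varepsilon/2$ gives an eigenvalue with positive real part. Together with the previous section, this proves the following.

**Result 1.** *For every strongly connected network with commensurate delays there are constants $k_0$ and $C$ such that, for all $k\ge k_0$ and all $\delta\ge0$, the steady state is*

- *stable if $\delta>\delta_{\rm on}$ and $H(k,\delta)>Ck^{-1/2}$;*
- *unstable if $\delta<\delta_{\rm on}$ or $H(k,\delta)<-Ck^{-1/2}$.*

Up to these error terms, the network enters the entire stability diagram only through $\bar d$, $\sigma$ and $p$.

## Channels in the strong coupling limit

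We next extract the channels of amplitude death from Result 1. With

$$
\Omega=\bar d\sqrt{2k(b-a)/\sigma},
$$

the last term in Eq. (16) becomes $(b-a)\omega_n^2/\Omega^2$.

We begin with the bottom channel. Its upper boundary $\delta_{\rm off}$ is the infimum of the delays $\delta>\delta_{\rm on}$ at which the steady state is not stable. Let $R$ be a large constant. If $\omega_1\ge\Omega+R$, then $H\ge2(b-a)R/\Omega>C\varepsilon$. On the other hand, the interval $[\Omega-R-2\pi/\tau,\,\Omega-R]$ contains a value of $\omega_1$ with $\cos(\omega_1\tau)=-1$, and there $H\le-(b-a)R/\Omega<-C\varepsilon$. Since $\omega_1$ decreases with $\delta$, stability is first lost at $\omega_1=\Omega+O(1)$. Hence

$$
\delta_{\rm off}=\frac{\pi}{p\,\bar d}\sqrt{\frac{2\sigma}{(b-a)k}}+O(1/k). \tag{17}
$$

We now fix $\delta>0$ and allow constants to depend on it. Brackets in Eq. (16) with $\omega_n>2\Omega$ exceed $3(b-a)$ and can be ignored. For all others, $\omega_n\tau=2\pi n\tau/(p\delta)+O(\varepsilon)$. The state is therefore stable for all large $k$ if $\inf_n[a+b\cos(2\pi n\tau/(p\delta))]$ is positive, and unstable for all large $k$ if it is negative. The infimum of the cosine is $-\cos(\pi/Q)$ if $\tau/(p\delta)$ is a reduced fraction $P/Q$ with odd $Q$, and $-1$ otherwise. Thus the surviving delays are

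$$
\delta_0=\frac{Q\tau}{pP},\qquad \gcd(P,Q)=1,\qquad Q\text{ odd},\qquad \cos\frac\pi Q<\frac ab. \tag{18}
$$

To find the width of these channels we put $\delta=\delta_0[1+\xi/(\tau\Omega)]$ with $\xi$ bounded. For $v=\omega_n/\Omega\le2$ we have $\omega_n\tau=2\pi nP/Q-v\xi+O(\varepsilon)$. Within each residue class of $n$ modulo $Q$, the values of $v$ are spaced by $O(\varepsilon)$. The minimum over these $n$ therefore converges, uniformly in $\xi$, to

$$
\min_{j\in\mathbb Z,\ 0\le v\le2}\Big[a+b\cos(2\pi j/Q-v\xi)+(b-a)v^2\Big].
$$

This can fail to be positive only if the phase $\psi=2\pi j/Q-v\xi$ reaches the arc around $\pi$ on which $a+b\cos\psi<0$. The points $2\pi j/Q$ lie outside this arc, the nearest ones being $\pi\pm\pi/Q$. Solving for $v$ in terms of $\psi$, we see that the minimum is positive for $|\xi|<\xi_Q$ and negative for $|\xi|>\xi_Q$, where

$$
\xi_Q=\min_{\omega^*\tau^*<\psi\le\pi}\Big(\psi-\pi+\frac\pi Q\Big)\sqrt{\frac{b-a}{-a-b\cos\psi}}. \tag{19}
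$$

**Result 2.** *For commensurate delays, the bottom channel extends from Eq. (13) to Eq. (17). Suppose further that $a/b\ne\cos(\pi/Q)$ for all odd $Q$. Then a fixed delay $\delta>0$ gives amplitude death for all large $k$ if it has the form (18), and instability for all large $k$ otherwise. The channel around $\delta_0$ has half-width $(1+o(1))\,\xi_Q\delta_0/(\tau\Omega)$.*

For $a<b/2$ only the delays $\tau/(pP)$ survive. Their channels are asymptotically $\xi_1/(\pi P)$ times as wide as the bottom channel. Because $\sum1/P$ diverges, the bottom channel contains a vanishing fraction of all stabilizing delays as $k\to\infty$.

The role of the topology is easiest to see for equal delays, $\gamma_{ij}=1$. Then Eq. (4) becomes

$$
\sigma=\bar d+\sum_{ij}W_{ij}(h_i-h_j)^2\ \ge\ \bar d, \tag{20}
$$

and by Eq. (5) equality holds exactly for DHONs. At given $\bar d$ and $p$, degree heterogeneity therefore widens the bottom channel at both ends. It lowers $\delta_{\rm on}$ at order $k^{-2}$ and raises $\delta_{\rm off}$ by the factor $\sqrt{\sigma/\bar d}$.

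For illustration, consider an unweighted bidirectional network in which a set $U$ of nodes is joined to the rest by a single edge. Summing Eq. (5) over $U$ shows that $h$ changes by $\sum_{i\in U}(d_i-\bar d)$ across this edge. The path and the star on four nodes both have $\bar d=3/2$ and $p=2$, but this rule gives them $\sigma=7/4$ and $\sigma=15/8$. For two equally large modules with different fixed degrees, joined by one edge, $\sigma$ grows at least linearly in $N$. So the prefactor in Eq. (17) can be arbitrarily large even when all degrees are bounded.

## Amplitude death for incommensurate delays

We now consider $r\ge2$. The onset is still given by Eq. (13). By Eq. (10), however, a fast mode must resonate with $r$ independent cycle delays at once. Suppose that

$$
\Gamma(x)\ge|x|^{-\nu}/C\qquad\text{for } |x|\ge\pi/\ell_1 \tag{21}
$$

and some $\nu>0$. Then a fast mode requires $|x|\ge\varepsilon^{-1/\nu}/C$. Since $|x|\le\delta|\lambda|\le C\delta/\varepsilon$, there are no fast modes for

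$$
\delta\le k^{(1/\nu-1)/2}/C. \tag{22}
$$

To see when Eq. (21) holds, put $\alpha_j=\ell_j/\ell_1$ for $j=2,\dots,r$. Let $n\ne0$ be an integer nearest to $x\ell_1/2\pi$. Then $|n|\le C|x|$ and $\operatorname{dist}(n\alpha_j,\mathbb Z)\le\Gamma(x)/\pi$. It therefore suffices that

$$
\max_j\operatorname{dist}(n\alpha_j,\mathbb Z)\ge n^{-\nu}/C\qquad\text{for all }n\ge1 .
$$

The points $\alpha\in(0,1)^{r-1}$ for which this maximum is below $n^{-\nu}$ have measure at most $(2n^{-\nu})^{r-1}$. This is summable for $\nu>1/(r-1)$. By the Borel-Cantelli lemma, almost every $\alpha$ belongs to only finitely many of these sets, and those finitely many $n$ are absorbed in $C$. Hence Eq. (21) holds for almost every $\alpha$ and every $\nu>1/(r-1)$. It holds with $\nu=1/(r-1)$ if $1,\alpha_2,\dots,\alpha_r$ is a basis of a real number field of degree $r$ [20].

We next show that the resulting exponent cannot be improved for any pattern. Let $\kappa>0$ be small, and let $k$ be large depending on $\kappa$. In this argument, implied constants do not depend on $\kappa$. Dirichlet's approximation theorem [20] gives an integer $n$ with

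$$
1\le n\le\lceil1/(\kappa\varepsilon)\rceil^{r-1},\qquad \operatorname{dist}(n\alpha_j,\mathbb Z)\le\kappa\varepsilon\quad(j=2,\dots,r).
$$

For $x=2\pi n/\ell_1$ we then have $x\tilde\gamma_{ij}\equiv\beta_{ij}$ modulo $2\pi$, with real $\beta_{ij}=O(\kappa\varepsilon)$. We choose $\omega_0\in[\kappa/\varepsilon,2\kappa/\varepsilon]$ with $e^{-i\omega_0\tau}=-1$ and set $\delta=x/\omega_0$. This delay satisfies

$$
\frac{\pi\varepsilon}{\kappa\ell_1}\le\delta\le C\kappa^{-r}k^{r/2-1}. \tag{23}
$$

For $\lambda=i\omega_0+\zeta$, conjugation by $\operatorname{diag}(e^{-ixt_i})$ turns $M(\lambda\delta\gamma)$ into $M(\mathbf s)$ with $s_{ij}=i\beta_{ij}+\zeta\delta\gamma_{ij}$. We introduce the variable

$$
\eta=i\omega_0+ik\sum_{ij}W_{ij}\beta_{ij}+k\bar d\delta\zeta .
$$

For $|\eta|\le2b$ we have $\delta\zeta=O(\kappa\varepsilon)$. Thus $k|\mathbf s|^2=O(\kappa^2)$ and, by Eq. (23), $\zeta=O(\kappa^2)$. Equation (7) now gives

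$$
\lambda+a+be^{-\lambda\tau}+k\mu(\mathbf s)=\eta-(b-a)+O(\kappa^2).
$$

We fix $\kappa$ so small that the error is less than $(b-a)/2$. By Rouché's theorem there is a zero with $\operatorname{Re}\eta>0$, and hence with $\operatorname{Re}\lambda>0$. The delay in Eq. (23) exceeds $\delta_{\rm on}$, so it bounds $\delta_{\rm off}$ from above.

It remains to identify $r$ for typical patterns. If the delays on the $E$ directed links are chosen freely, the $\tilde\gamma_{ij}$ outside the tree are $E-N+1$ linearly independent linear forms in $\gamma$. If the network is bidirectional with $K$ edges and $\gamma_{ij}=\gamma_{ji}$, the $\tilde\gamma_{ij}$ generate a lattice of integer linear forms of rank $K$, since it contains every $2\gamma_{ij}$. In both cases, for almost every $\gamma$, the values of a basis of these forms are rationally independent and their ratios avoid the exceptional null set above. With Eq. (17) for $r=1$, we obtain the following.

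**Result 3.** *For every strongly connected network and every pattern of rank $r$, the bottom channel begins at Eq. (13), and $\delta_{\rm off}\le Ck^{r/2-1}$. For almost every pattern,*

$$
\delta_{\rm off}=k^{\,r/2-1+o(1)}, \tag{24}
$$

*with $r=E-N+1$ for freely chosen delays and $r=K$ for symmetric delays. If this number is at least three, then for almost every fixed choice of link delays the steady state is stable for all sufficiently large $k$.*

The last statement follows by taking $\delta=1$. It holds however large the internal delay $\tau$ is, and it covers every connected bidirectional network with at least four nodes. By contrast, Result 2 shows that almost every common delay leaves the same networks unstable at large $k$.

## Global amplitude death

A stable steady state could still coexist with oscillations. As a final step we exclude this for linear loss and coupling, $L(X)=aX$ and $F(X)=kX$. We assume that on an interval $J$ around $X^*$,

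$$
-B\le\frac{G(X)-G(X^*)}{X-X^*}\le a'<a . \tag{25}
$$

Necessarily $B\ge b$. We put $b_0=(B-a')/2>0$ and $\rho=(B+a')/2$, and note that $\rho<a+b_0$. A subscript $b_0$ will indicate that $b$ has been replaced by $b_0$.

We use the small-gain argument behind the circle criterion [21]. Suppose that, for some $\rho'>\rho$,

$$
\|\Delta_{b_0}(\lambda)u\|\ge\rho'\|u\|\qquad\text{for all }u\text{ and all }\operatorname{Re}\lambda\ge0. \tag{26}
$$

Then the linear system with parameter $b_0$ is exponentially stable. By Plancherel's theorem, its response to a forcing has $L^2$ gain at most $1/\rho'$.

For a solution that stays in $J$, the deviation $y=X-X^*$ solves this linear system with a forcing whose $i$th component is at most $\rho|y_i(t-\tau)|$ in modulus. Causality gives

$$
\|y\|_{L^2(0,t)}\le C_y+(\rho/\rho')\|y\|_{L^2(0,t)},
$$

with $C_y$ independent of $t$. Hence $y\in L^2$. The equation then gives $\dot y\in L^2$, and so $y\to0$.

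To verify Eq. (26) it suffices to consider modes of $\Delta_{b_0}$, since for all other unit vectors the left side exceeds $a+b_0>\rho$. The derivations of Eqs. (10)–(12), (15) and (22) did not use $b>a$, so they apply with $b_0$.

For slow modes we use that, for real $\omega$,

$$
\begin{aligned}
|f_{b_0}(i\omega,\theta)|^2&=\omega^2+a^2+b_0^2+2ab_0\cos\omega\theta-2b_0\omega\sin\omega\theta\\
&\ge(a+b_0)^2+\omega^2(1-2b_0\theta-ab_0\theta^2).
\end{aligned}
$$

The last bracket is nonnegative if

$$
1+k\bar d\delta\ \ge\ \tau\Big(b_0+\sqrt{b_0^2+ab_0}\Big). \tag{27}
$$

It is then nonnegative for all smaller $\theta$ as well, so no zero of $f_{b_0}$ crosses the imaginary axis as $\theta$ grows from zero. The maximum principle for $1/f_{b_0}$ gives $|f_{b_0}|\ge a+b_0$ in the closed right half-plane. By Eqs. (11) and (12), slow modes thus satisfy $\|\Delta_{b_0}u\|\ge a+b_0-C\varepsilon$, which exceeds $\rho$ for large $k$.

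For $r=1$, Eqs. (11) and (15) show that fast modes satisfy $\|\Delta_{b_0}u\|\ge H_{b_0}-C\varepsilon$. For $r\ge2$ there are no fast modes in the range (22). We have proved the following.

**Result 4.** *Let Eqs. (25) and (27) hold, and let $k$ be sufficiently large. Suppose that either $r=1$ and $H_{b_0}(k,\delta)>\rho+Ck^{-1/2}$, or that $r\ge2$ and Eqs. (21) and (22) hold, with a suitable constant $C$. Then every solution that eventually stays in $J$ converges to $X^*$.*

For $r=1$ we have $H_{b_0}-\rho\ge a-B+\sigma\omega_1^2/(2k\bar d^2)$. Convergence therefore holds from the delay of order $1/k$ given by Eq. (27) up to

$$
\delta=\frac{\pi}{p\,\bar d}\sqrt{\frac{2\sigma}{(B-a)k}}-\frac Ck. \tag{28}
$$

If $B=b$, this agrees with Eq. (17), so the upper boundary is sharp also for global convergence. An example is the Ikeda nonlinearity $G(X)=G(X^*)-b\sin(X-X^*)$ with $b/4<a<b$, for which we can take $J=\mathbb R$, $B=b$ and $a'=b/4$.

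For Mackey-Glass and Nicholson oscillators we must still find $J$. Here $a>0$, and $G$ is positive and bounded on $(0,\infty)$, with $G(X)>aX$ below $X^*$ and $G(X)<aX$ above it. We adapt the usual invariant interval argument for unimodal feedback [22]. Put

$$
X_+=\sup G/a,\qquad X_-=\min_{[X^*,X_+]}G/a .
$$

Any positive initial history lies in an interval $[x_1,x_2]$ with $x_2\ge X_+$ and $0<x_1\le\min_{[X^*,x_2]}G/a$. The function $G/a$ maps this interval into itself. We write Eq. (1) as $\dot X_i=-(a+kd_i)X_i+{}$delayed input. Variation of constants then shows, step by step, that the solution stays in $[x_1,x_2]$.

Let $\underline X>0$ be the smallest lower limit and $\overline X$ the largest upper limit of the components. Applied at the nodes that attain them, the same formula gives $a\overline X\le\sup G$ and $a\underline X\ge\min_{[\underline X,\overline X]}G$. This minimum cannot be attained at a point $X<X^*$, because there $G(X)>aX\ge a\underline X$. Hence $X_-\le\underline X\le\overline X\le X_+$.

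Every positive solution therefore eventually stays in $J=[X_-/2,2X_+]$, which depends neither on $k$ nor on the delays. On $J$ the quotient in Eq. (25) is continuous and less than $a$, so suitable $B$ and $a'$ exist by compactness. Result 4 thus applies to all positive solutions. In particular, for almost every fixed choice of link delays on a network with at least three independent cycles, all positive solutions converge to $X^*$ once $k$ is large enough. This holds even if the isolated oscillators are chaotic.

## Conclusions

In the present paper we determined the strong coupling limit of amplitude death for delay oscillators on arbitrary strongly connected networks. The onset obeys the mean degree law proposed in Ref. [14]. For commensurate delays, the rest of the stability diagram depends on two further quantities, the period $p$ and the coefficient $\sigma$. Through $\sigma$, degree heterogeneity strictly widens the bottom channel.

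The upper boundary $k^{-1/2}$ found in Ref. [14] is the case $r=1$ of the law $k^{r/2-1}$. A fast instability must have a frequency below order $\sqrt k$ and must match every cycle delay to within a phase of order $k^{-1/2}$. With three or more independent cycle delays, these demands typically cannot be met at large $k$. This gives a quantitative form, for delay oscillators, to the observation that unequal delays favor steady states [7,8]. For the standard nonlinearities, the resulting amplitude death is global.

All results concern large $k$ on a fixed network, and we have not estimated how the required coupling strength grows with $N$. For incommensurate delays it also depends on how close the cycle delays are to a rational relation. Moreover, Eq. (27) is only sufficient for global convergence. Whether oscillations can coexist with the stable state between $\delta_{\rm on}$ and this bound remains open.
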